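# On Learning P-finite Automata without Guessing Their Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A P-finite automaton is a weighted automaton whose weights are polynomials in the current position of the input. Buna-Marginean, Cheval, Shirmohammadi and Worrell proved that these automata are learnable in polynomial time from membership and equivalence queries. We give a short, elementary proof of their theorem. Our learner is a single loop that allows a hypothesis with $m$ states to use polynomials of degree at most $m^3$. It terminates by a cancellation of leading terms, and its running time is controlled by the rank of one matrix. The only result used without proof is that rational linear systems are solvable in polynomial time.

## 1 Introduction

Exact learning asks for a finite description of a function that can be accessed only through queries. In Angluin's *minimally adequate teacher* (MAT) model [1] there are two kinds of query. A *membership query* returns the value of the target function on a word chosen by the learner. An *equivalence query* submits a hypothesis, which the teacher either accepts as correct or refutes with a word on which it is wrong. A learner is *polynomial-time* if it always halts with a correct hypothesis, within a time bounded by a polynomial in the size of the target and the length of the longest counterexample.

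Angluin gave such a learner for deterministic finite automata, and Beimel et al. [3] gave one for weighted automata over a field. Buna-Marginean, Cheval, Shirmohammadi and Worrell [5] then introduced *P-finite automata*, whose weights vary polynomially with the position in the input. Their main theorem is that this class also has a polynomial-time learner.

The learner of [5] has two levels. The outer level enumerates guesses for the dimension $n$ and the degree $d$ of the target. For each guess, the inner level builds a table of values, keeps an associated matrix at full row rank, and gives up when a timeout is reached. To show that a correct guess never times out, the authors bound the length of chains of $\mathbb Q[x]$-modules by means of the Smith normal form. They combine this with Kannan's degree bound for solutions of linear systems over $\mathbb Q[x]$ [8].

**Contributions of this paper.** We prove the same theorem (Theorem 4.4) with a learner that makes no guesses and has no timeout. There are two simplifications.

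- The degree bound for a hypothesis with $m$ states is $m^3$, whatever the target. The increments of this bound eventually exceed the degrees of the polynomial vectors in the analysis, which leaves room to cancel leading terms. The resulting Proposition 3.1 takes the place of the module theory, of Kannan's bound and of the timeout analysis.
- The table need not have full row rank, and counterexamples need not be analysed: all their proper prefixes become rows. Progress is measured by the rank itself. This gives at most $ns+1$ equivalence queries when counterexamples have length at most $s$, where the analysis in [5] gives $O((n+d)^2ns)$.

The other results of [5], on equivalence testing and on $\mathbb Z$-weighted automata, are neither used nor reproved here.

**Related Work.** The closest work is [5], which contains the only earlier proof that we know. From it we take the backward vectors, the construction of a hypothesis by solving linear equations, and the observation that the rows of a given length span at most $n$ dimensions. What we need about these is proved below. Adding the prefixes of a counterexample to the table goes back to [1].

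The cancellation step in Section 3 is standard for polynomial matrices, and we use pivots in the manner of Mulders and Storjohann [9]. The finiteness argument that follows it is the one-variable case of the familiar use of Dickson's lemma for Gröbner bases.

For weights that do not depend on the position, van Heerdt et al. [7] derive termination over principal ideal domains from the ascending chain condition. Bertram et al. [4] study termination over general semirings, and Aristote et al. [2] obtain polynomial-time learning over number rings.

## 2 Overview

### Polynomial Tail-Recursive Programs

The following program reads a word over $\{a,b\}$ and returns the sum of the positions that carry the letter $b$.

```
def prog(y1, y2, x) =
    match read() with
    | None   -> return y2
    | Some a -> prog(y1, y2, x+1)
    | Some b -> prog(y1, y2 + x*y1, x+1)
def main() = prog(1, 0, 1)
```

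Each call updates $(y_1,y_2)$ linearly, with coefficients that are polynomials in the counter $x$. P-finite automata describe programs of this shape.

A *P-finite automaton* $\mathcal A=(\alpha,\mu,\beta)$ of dimension $n$ over a finite alphabet $\Sigma$ consists of a vector $\alpha\in\mathbb Q^{1\times n}$, a matrix $\mu(\sigma,x)\in\mathbb Q[x]^{n\times n}$ for each $\sigma\in\Sigma$, and a vector $\beta(x)\in\mathbb Q[x]^{n\times1}$. It computes the function

$$[\![\mathcal A]\!](\sigma_1\cdots\sigma_k):=\alpha\,\mu(\sigma_1,1)\cdots\mu(\sigma_k,k)\,\beta(k+1).$$

The program above corresponds to

$$\alpha=\begin{bmatrix}1&0\end{bmatrix},\qquad \mu(a,x)=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad \mu(b,x)=\begin{bmatrix}1&x\\0&1\end{bmatrix},\qquad \beta(x)=\begin{bmatrix}0\\1\end{bmatrix}.$$

The *degree* of $\mathcal A$ is the least $d\in\mathbb N$ that bounds the degrees of its entries. As is implicit in [5], an automaton is encoded by listing all coefficients of all entries in binary. In particular $n$, $d$ and $|\Sigma|$ are at most the length of the encoding. The learner knows only $\Sigma$.

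### Learning Algorithm

Let $f$ be the target function. The states of a hypothesis are words $c_0,\dots,c_{m-1}$, called *columns*. After reading a word $u$, the hypothesis is meant to hold the value $f(uc_i)$ in state $c_i$. The learner looks for transition polynomials that achieve this on a finite set of words $u$, called *rows*.

When it finds none, it could raise the permitted degree or add a column. Neither remedy suffices alone.

- Take $f(a^k)=k+1$ and the single column $\varepsilon$. The transition polynomial must satisfy $p(k+1)=(k+2)/(k+1)$. Interpolation achieves this for any finite set of $k$, but no polynomial does so for all $k$.
- Fix a degree bound $D$. The function $f(a^k)=(k!)^{D+1}$ has a one-state automaton, but it outgrows every automaton of degree at most $D$.

Our learner applies both remedies at once: it adds a column, and the degree bound rises from $m^3$ to $(m+1)^3$. Section 3 supplies the reason why this happens only finitely often.

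## 3 Background on Polynomial Vectors

The *degree* of a vector in $\mathbb Q[x]^n$ is the largest degree of its entries, with $\deg 0=-\infty$. The *pivot* of a non-zero vector is the position of the last entry that attains this degree. We compare non-zero vectors first by degree and then by pivot. Every non-empty set of non-zero vectors has a minimal element in this sense.

Suppose that $a$ and $b$ have the same pivot and that $e:=\deg b-\deg a\ge0$. Choose $\lambda\in\mathbb Q$ so that the pivot entries of $b$ and $\lambda x^ea$ have the same leading term. Then

$$b-\lambda x^ea\ \text{ is zero or smaller than }b,\tag{1}$$

because its degree is at most $\deg b$, and its entries from the pivot of $b$ onwards have degree less than $\deg b$.

**Proposition 3.1.** *Let $d\in\mathbb N$ and let $b_0,b_1,\dots$ be a sequence in $\mathbb Q[x]^n$ with $\deg b_j\le d(j+1)$ for all $j$. Suppose that no term $b_j$ with $j\ge1$ belongs to the $\mathbb Q$-vector space*

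$$V_j:=\Big\{\sum_{i<j}p_ib_i\ :\ p_i\in\mathbb Q[x],\ \deg p_i\le j^3\Big\}.$$

*Then the sequence is finite.*

*Proof.* For each index $j>d$, the set $b_j+V_j$ does not contain $0$. Let $r_j$ be a minimal element of it. Then

$$\deg r_j\le\deg b_j\le d(j+1)<j^2.$$

We claim that if $d<i<j$ and $r_i,r_j$ have the same pivot, then $\deg r_j<\deg r_i$.

Suppose not. Then $e:=\deg r_j-\deg r_i$ satisfies $0\le e<j^2$. The vector $r_i$ is a combination of $b_0,\dots,b_i$ with coefficients of degree at most $i^3$, and

$$i^3+e\le (j-1)j^2+j^2=j^3.$$

Hence $x^er_i\in V_j$, and so $r_j-\lambda x^er_i\in b_j+V_j$ for every $\lambda\in\mathbb Q$. By (1), one of these vectors is zero or smaller than $r_j$. Both are impossible, which proves the claim.

Degrees cannot decrease forever, so each of the $n$ pivots occurs only finitely often among the $r_j$. ∎

## 4 P-finite Automata

Throughout this section $\mathcal A=(\alpha,\mu,\beta)$ is the target automaton, of dimension $n$ and degree $d$, and $f:=[\![\mathcal A]\!]$.

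### 4.1 Forward and Backward Vectors

For a word $w=\sigma_1\cdots\sigma_k$, define

$$\begin{aligned}F(w)&:=\alpha\,\mu(\sigma_1,1)\cdots\mu(\sigma_k,k)\in\mathbb Q^{1\times n},\\ B_w(x)&:=\mu(\sigma_1,x)\cdots\mu(\sigma_k,x+k-1)\,\beta(x+k)\in\mathbb Q[x]^n.\end{aligned}$$

Directly from the definitions, all words $u,v$ satisfy

$$f(uv)=F(u)\,B_v(|u|+1)\qquad\text{and}\qquad\deg B_v\le d(|v|+1).\tag{2}$$

These vectors appear only in the analysis. The learner never computes them.

### 4.2 Learning

A *table* $(R,C)$ consists of a finite set $R$ of words and a list $C=[c_0,\dots,c_{m-1}]$ of words with $c_0=\varepsilon$. For a word $v$, let $E(v)$ be the system of equations

$$f(uv)=\sum_{i<m}p_i(|u|+1)\,f(uc_i)\qquad\text{for all }u\in R,$$

whose unknowns are polynomials $p_0,\dots,p_{m-1}\in\mathbb Q[x]$ of degree at most $m^3$. This is a rational linear system in the $m(m^3+1)$ coefficients of the $p_i$, and it can be written down using membership queries. Its matrix $T(R,C)$ does not depend on $v$:

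$$T(R,C)_{u,(i,k)}=(|u|+1)^k f(uc_i)\qquad(u\in R,\ \ 0\le i<m,\ \ 0\le k\le m^3).$$

When $R$ is empty there are no equations and the rank is $0$.

The table is *closed* if $E(\sigma c_j)$ has a solution for all $\sigma\in\Sigma$ and $j<m$. Write

$$\operatorname{row}(u):=\begin{bmatrix}f(uc_0)&\cdots&f(uc_{m-1})\end{bmatrix}.$$

A *hypothesis* for a closed table is any P-finite automaton $\mathcal H=(\alpha',\mu',\beta')$ of dimension $m$ in which $\alpha'=\operatorname{row}(\varepsilon)$, $\beta'=[1\ 0\ \cdots\ 0]^\top$, and column $j$ of $\mu'(\sigma,x)$ is a solution of $E(\sigma c_j)$ for all $\sigma$ and $j$. Thus

$$\operatorname{row}(u\sigma)=\operatorname{row}(u)\,\mu'(\sigma,|u|+1)\qquad\text{for all }u\in R,\ \sigma\in\Sigma.\tag{3}$$

Figure 1 shows the whole learner. The *proper prefixes* of $w$ are all its prefixes other than $w$ itself, including $\varepsilon$ when $w\ne\varepsilon$.

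```
def exact_learner() =
    R := ∅;  C := [ε]
    while true do
        if E(σc) has no solution for some σ ∈ Σ and c ∈ C then
            append σc to C                        // column step
        else
            H := any hypothesis for (R, C)
            match equivalence_oracle(H) with
            | None   -> return H
            | Some w -> add all proper prefixes of w to R
```

*Figure 1. The exact learner.*

#### 4.2.1 Correctness of hypotheses

**Proposition 4.1.** *Let $\mathcal H$ be a hypothesis for $(R,C)$. If $R$ contains all proper prefixes of $w$, then $[\![\mathcal H]\!](w)=f(w)$.*

*Proof.* Let $w=\sigma_1\cdots\sigma_k$. Applying (3) to each proper prefix in turn gives $\alpha'\mu'(\sigma_1,1)\cdots\mu'(\sigma_k,k)=\operatorname{row}(w)$. Multiplying by $\beta'$ selects the entry $f(wc_0)=f(w)$. ∎

#### 4.2.2 Bounding the number of columns

**Proposition 4.2.** *Every run of the learner has finitely many column steps.*

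*Proof.* Let $c_0,c_1,\dots$ be the columns in order of insertion, and put $b_j:=B_{c_j}$. Each new column is one letter longer than some earlier column, so $|c_j|\le j$. By (2), $\deg b_j\le d(j+1)$.

Suppose that for some $j\ge1$ we had $b_j=\sum_{i<j}p_ib_i$ with all $\deg p_i\le j^3$. Evaluate at $x=|u|+1$ and multiply on the left by $F(u)$. By (2) this gives

$$f(uc_j)=\sum_{i<j}p_i(|u|+1)\,f(uc_i)\qquad\text{for every word }u.$$

But $c_j$ was appended to a list of $j$ columns because $E(c_j)$ had no solution of degree at most $j^3$. So no such relation exists, and Proposition 3.1 applies. ∎

#### 4.2.3 Bounding the rank

**Proposition 4.3.** *During a run of the learner, the rank of $T(R,C)$ never decreases. Moreover:*

*(a) it increases at every column step;*

*(b) it increases between any two consecutive equivalence queries;*

*(c) it is at most $ns$ if all counterexamples so far have length at most $s$.*

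*Proof.* Each value of $T(R,C)$ is a submatrix of the next, so the rank never decreases.

(a) Since $E(\sigma c)$ has no solution, the vector $(f(u\sigma c))_{u\in R}$ lies outside the column space of the old matrix. It is column $(m,0)$ of the new matrix.

(b) By (a) we may assume that no column step occurs between the two queries. They are then made with closed tables $(R,C)$ and $(R',C)$, where $R\subseteq R'$. Let $\mathcal H$ be the first hypothesis and $w$ its counterexample.

Suppose that the two ranks are equal. For each system $E(\sigma c_j)$, the solutions over $R'$ form a non-empty affine subspace of the solutions over $R$. The two spaces have the same dimension, so they coincide. Hence $\mathcal H$ is also a hypothesis for $(R',C)$. As $R'$ contains the proper prefixes of $w$, Proposition 4.1 gives $[\![\mathcal H]\!](w)=f(w)$, a contradiction.

(c) The words in $R$ have lengths in $\{0,\dots,s-1\}$. Fix such a length $\ell$. By (2), the row of $T(R,C)$ indexed by a word $u$ of length $\ell$ is $F(u)M_\ell$, where $M_\ell$ is the matrix with columns $(\ell+1)^kB_{c_i}(\ell+1)$. Since $M_\ell$ has $n$ rows, each length contributes at most $n$ to the rank. ∎

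#### 4.2.4 The exact learner

**Theorem 4.4.** *For every target P-finite automaton $\mathcal A$ and every teacher, the learner of Figure 1 halts and returns a P-finite automaton $\mathcal H$ with $[\![\mathcal H]\!]=[\![\mathcal A]\!]$. Its running time is polynomial in the length of the encoding of $\mathcal A$ and the length $s$ of the longest counterexample (with $s=0$ if there is none). If $\mathcal A$ has dimension $n$, the learner makes at most $ns+1$ equivalence queries, each on an automaton of dimension at most $ns+1$.*

*Proof.* *Termination.* By Proposition 4.2, the list $C$ reaches a final length $m$. The rank of $T(R,C)$ therefore never exceeds $m(m^3+1)$, and by Proposition 4.3(b) there are finitely many equivalence queries. Every iteration is a column step or makes an equivalence query, so the learner halts. It can halt only with a hypothesis that the teacher has accepted.

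*Number of iterations.* By Proposition 4.3 there are at most $ns$ column steps and at most $ns+1$ equivalence queries. Hence $|C|\le ns+1$ and $|R|\le s(ns+1)$ throughout the run.

*Cost of an iteration.* An iteration sets up and solves at most $|\Sigma||C|$ linear systems, each with $|R|$ equations and $|C|(|C|^3+1)$ unknowns. Their entries have the form $t^kf(w)$ with $1\le t\le s$, $k\le|C|^3$ and $|w|\le s+|C|$.

These numbers have polynomial bit length. Indeed, let $q$ be the product of all denominators in $\mathcal A$, and let $K\ge1$ be the largest of $1$ and the absolute values of its coefficients. If $|w|=\ell$, then $f(w)$ is a sum of $n^{\ell+1}$ products of $\ell+2$ weights. So $q^{\ell+2}f(w)$ is an integer of absolute value at most

$$\big(qnK(d+1)(\ell+1)^d\big)^{\ell+2}.$$

Finally, Gaussian elimination decides whether a rational linear system has a solution, and finds one if so, in time polynomial in the bit length of the system ([6]; see also [10, Section 3.3]). Each iteration thus takes polynomial time. ∎

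## A A Bound That Does Not Depend on the Teacher

This appendix is not needed for Theorem 4.4. For a correct guess, the timeout analysis of [5] bounds the number of columns by $((d+1)n^2)^n$, however long the counterexamples are. Our argument yields a bound of the same kind.

**Proposition A.1.** *The sequence in Proposition 3.1 has fewer than $(n+d+2)(d+1)^n$ terms. The same bound therefore holds for the number of columns in any run of the learner.*

*Proof.* Let the sequence be $b_0,\dots,b_{m-1}$, where we may assume $m>d+1$. Take the vectors $r_j$ from the proof of Proposition 3.1. Let $d+1=j_1<\dots<j_k$, with $k\le n$, be the indices at which a pivot first occurs among them, and put $j_{k+1}:=m$. By the claim in that proof, the pivot of $r_{j_t}$ occurs at most $d(j_t+1)+1$ times.

For $0\le\ell\le k$, set

$$a_\ell:=d+2+\sum_{t=1}^{\ell}\big(d(j_t+1)+1\big).$$

Only the pivots of $r_{j_1},\dots,r_{j_\ell}$ occur at the indices $d<j<j_{\ell+1}$, so $j_{\ell+1}+1\le a_\ell$. It follows that $a_\ell\le(d+1)a_{\ell-1}+1$ for $1\le\ell\le k$. By induction, $a_\ell\le(\ell+d+2)(d+1)^\ell$. Hence $m<a_k\le(n+d+2)(d+1)^n$. ∎
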